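\documentclass[12pt]{amsart}

\usepackage{amssymb, enumerate, hyperref}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{rems}[theorem]{Remarks}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\U{\mathcal{U}}
\def\ep{\varepsilon}
\def\ph{\varphi}
\def\om{\omega}
\def\wh{\widehat}
\def\Re{\operatorname{Re}}

\begin{document}

\baselineskip=17pt

\title[A stability theorem for contractions on $L^p$-spaces]{A stability theorem of Sz.-Nagy--Foia\c{s} type for contraction semigroups on $L^p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Sz.-Nagy and Foia\c{s} says that a Hilbert space contraction whose peripheral spectrum has measure zero splits into an isometric part and a strongly stable part. We show that, for $1<p<\infty$, this theorem and its analogue for $C_0$-semigroups hold on $L^p$-spaces if and only if $p\ge2$. For $p>2$ it is enough that one point of the unit circle, or of the imaginary axis, lies outside the spectrum. The method also removes the assumption of spectral synthesis from the Katznelson--Tzafriri theorem for contractions on $L^p$, $1<p<\infty$.
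\end{abstract}

\maketitle

\section{Introduction}

In their work on dilations, Sz.-Nagy and Foia\c{s} found a spectral condition which determines the asymptotic behaviour of a contraction on a Hilbert space. For a contraction $T$ on a complex Banach space $X$, let
\begin{align*}
X_0 &:= \{x\in X: \|T^nx\|\to0 \text{ as } n\to\infty\},\\
X_1 &:= \{x\in X: \|T^nx\|=\|x\| \text{ for all } n\ge0\}.
\end{align*}
One calls $T$ \emph{stable} if $X_0=X$. We shall say that $T$ \emph{splits} if $X_1$ is a closed subspace, $TX_1=X_1$ and $X=X_0\oplus X_1$. Thus a contraction which splits is stable unless some non-zero orbit has constant norm. In these terms, \cite[Proposition~II.6.7]{SFBK} and the canonical decomposition of a contraction give the following.

\begin{theorem} \label{SNF}
Let $T$ be a contraction on a Hilbert space, and assume that $\sigma(T)\cap\T$ has Lebesgue measure zero. Then $T$ splits.
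\end{theorem}

On Banach spaces, the standard spectral criterion for stability is due to Arendt and Batty \cite{AB88} and to Lyubich and V\~u \cite{LV88}, and it requires the peripheral spectrum to be countable. The surveys \cite{CT07} and \cite{Vu97} describe the efforts to go beyond countable sets. Esterle, Strouse and Zouakia \cite{ESZ1,ESZ2} treated certain thin uncountable sets by harmonic analysis. K\'erchy and van Neerven \cite{KvN97} obtained a version of Theorem~\ref{SNF} for arbitrary null sets and arbitrary Banach spaces, but they had to assume that $T$ is polynomially bounded. Contractions on $L^p$-spaces need not have that property when $p\ne2$. Gl\"uck \cite{Gl16} used the geometry of \emph{real} $L^p$-spaces to show that contraction semigroups with suitable regularity have trivial peripheral spectrum. There is no such restriction on complex $L^p$-spaces, where every closed subset of $\T$ occurs. As far as we know, it has remained open whether Theorem~\ref{SNF} holds on $L^p$ for any $p\in(1,\infty)$ other than $2$.

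We answer this question for all such $p$. The answer is different on the two sides of $p=2$, and on one side much more is true than on Hilbert spaces.

\begin{theorem} \label{main}
\begin{enumerate}[\rm(a)]
\item Let $2<p<\infty$, let $T$ be a contraction on an $L^p$-space, and assume that $\sigma(T)$ does not contain $\T$. Then $T$ splits.
\item Let $1<p<2$. There is a contraction $T$ on $L^p(0,1)$ which is not stable, although $\sigma(T)\cap\T$ has Hausdorff dimension less than $1$ and $\|Tx\|<\|x\|$ for all $x\ne0$. In particular, $T$ does not split.
\end{enumerate}
\end{theorem}

Both parts hold also for $C_0$-semigroups. This leads to an invariance principle of LaSalle type which requires no compactness, positivity or functional calculus.

\begin{corollary} \label{lasalle}
Let $2<p<\infty$, and let $-A$ generate a $C_0$-semigroup $(T(t))_{t\ge0}$ of contractions on an $L^p$-space $X$. Assume that $\sigma(A)$ does not contain $i\R$, and that no non-zero orbit has constant norm. Then $\lim_{t\to\infty}\|T(t)x\|=0$ for all $x\in X$.
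\end{corollary}

Our starting point is the approach of Batty and Seifert \cite{BS22,BS} to theorems of Katznelson--Tzafriri type, which builds on \cite{KvN97} and \cite{Vu92}. Their idea is that a weak structural property of a semigroup may pass to its limit isometric group and become very rigid there. In their case a Besov calculus turns into a calculus for continuous functions. Here the inherited property is that of acting on an $L^p$-space. Together with a gap in the spectrum, it forces the limit group to come from a flow all of whose orbits are periodic. For $p>2$ we are then able to lift the limit group back into the original space.

Section~\ref{setting} fixes the notation and states the positive results for discrete and continuous time together. They are proved in Section~\ref{proof}. The examples for $p<2$ are constructed in Section~\ref{exs}.

\section{The setting and the main results} \label{setting}

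All spaces are complex, and an \emph{$L^p$-space} is a space isometric to $L^p(\mu)$ for some measure $\mu$. We fix a free ultrafilter $\U$ on $\N$, and write $X_\U$ for the ultrapower of $X$ and $Q_\U$ for the operator induced on it by an operator $Q$ on $X$. We use the following classical facts, in which $1<p<\infty$.

\begin{enumerate}[\rm(F1)]
\item Closed sublattices and ultrapowers of $L^p(\mu)$ are $L^p$-spaces, also as Banach lattices; see \cite{Hei80,Lac74}.
\item A closed subspace of an $L^p$-space is the range of a contractive projection if and only if it is an $L^p$-space; see \cite{BL74}.
\item Let $p\ne2$. Then $\|u+v\|^p+\|u-v\|^p=2\|u\|^p+2\|v\|^p$ if and only if $uv=0$. If $\mu$ is finite and $W$ is an invertible isometry of $L^p(\mu)$, there is a $*$-automorphism $\alpha$ of $L^\infty(\mu)$ such that $W(fu)=\alpha(f)Wu$ for $f\in L^\infty(\mu)$ and $u\in L^p(\mu)$; see \cite{Lam58}.
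\item If $R$ is a contraction from $L^p(\nu)$ to $L^p(\mu)$, then
\[
\big\|(|Ru|^2+|Rv|^2)^{1/2}\big\|\le\big\|(|u|^2+|v|^2)^{1/2}\big\|.
\]
This inequality of Marcinkiewicz and Zygmund follows by averaging over complex Gaussian combinations of $u$ and $v$.
\end{enumerate}

Let $G$ be $\Z$ or $\R$, with counting measure or Lebesgue measure, and let $G_+=G\cap[0,\infty)$. In this section and the next, time variables and time intervals are understood to lie in $G$. A \emph{contraction semigroup} is a strongly continuous semigroup $(T(t))_{t\in G_+}$ of contractions. Its \emph{peripheral spectrum} $\sigma_u(T)$ is $\sigma(T(1))\cap\T$ if $G=\Z$. If $G=\R$, it is $\sigma(A)\cap i\R$, where $-A$ is the generator. In both cases it consists of approximate eigenvalues. We say that $T$ \emph{has a spectral gap} if $\sigma_u(T)$ is a proper subset of $\T$ or $i\R$, respectively. The sets $X_0$ and $X_1$ are defined as before, with $T(t)$ in place of $T^n$.

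The next theorem contains Theorem~\ref{main}(a) and Corollary~\ref{lasalle}.

\begin{theorem} \label{split}
Let $2<p<\infty$, and let $T$ be a contraction semigroup on an $L^p$-space $X$, with a spectral gap. Then $X_1$ is a closed subspace, $T(t)X_1=X_1$ for all $t\ge0$, and $X=X_0\oplus X_1$. The projection onto $X_1$ along $X_0$ is contractive.
\end{theorem}

For $h\in L^1(G_+)$, let $T[h]:=\int_{G_+}h(t)T(t)\,dt$, as a strong integral. Let $\mathcal Lh$ be the power series $\sum_{n\ge0}h(n)z^n$ if $G=\Z$, and the Laplace transform of $h$ if $G=\R$. The Katznelson--Tzafriri theorem \cite{KT86,ESZ2,Vu92} states that $\|T(t)T[h]\|\to0$ if $\mathcal Lh$ is of spectral synthesis with respect to $\sigma_u(T)$. For contractions on general Banach spaces this hypothesis cannot be weakened \cite{KT86}. It is known that vanishing on $\sigma_u(T)$ suffices on Hilbert spaces \cite{ESZ1,Lek09,Sei15}, and in the presence of a suitable functional calculus \cite{KvN97,BS22,BS}. Our lemmas show that it suffices for all contractions on $L^p$-spaces, on both sides of $p=2$.

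\begin{theorem} \label{KT}
Let $1<p<\infty$, let $T$ be a contraction semigroup on an $L^p$-space, and let $h\in L^1(G_+)$. Then $\lim_{t\to\infty}\|T(t)T[h]\|=0$ if and only if $\mathcal Lh$ vanishes on $\sigma_u(T)$.
\end{theorem}

\section{The proofs of Theorems \ref{split} and \ref{KT}} \label{proof}

Let $T$ be a contraction semigroup on $X$ with a spectral gap. We recall the construction of its \emph{limit group}; see \cite{LV88}, \cite{Vu97} or \cite[Section~3]{BS}. There are a Banach space $Y$, a contraction $\pi:X\to Y$ with dense range, and a strongly continuous semigroup $V$ of isometries on $Y$, such that
\[
\|\pi x\|=\lim_{t\to\infty}\|T(t)x\|,\qquad V(t)\pi=\pi T(t),\qquad \sigma_u(V)\subseteq\sigma_u(T).
\]
Because of the spectral gap, $V$ extends to a group $(V(t))_{t\in G}$ of isometries.

\begin{lemma} \label{limit}
Assume that $X$ is an $L^p$-space, where $1<p<\infty$. Then $Y$ is an $L^p$-space. Moreover, for each $y^*\in Y^*$, the function $t\mapsto\|\pi^*V(-t)^*y^*\|$ is non-decreasing and tends to $\|y^*\|$ as $t\to\infty$.
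\end{lemma}

\begin{proof}
Let $\pi_t=V(-t)\pi$, so that $\pi_{t+s}T(s)=\pi_t$ for $s\ge0$. The map $\pi x\mapsto(T(n)x)_{n\ge1}$ extends to an isometry $J:Y\to X_\U$. In particular $Y$ is reflexive. We can therefore define a contraction $Q:X_\U\to Y$ by sending $(x_n)$ to the weak limit of $\pi_nx_n$ along $\U$. Since $\pi_nT(n)=\pi$, we have $QJ=I$. So $JQ$ is a contractive projection onto $JY$, and $Y$ is an $L^p$-space by (F1) and (F2).

Monotonicity follows from $\pi_t^*=T(s)^*\pi_{t+s}^*$. For $x\in X$ and $t\ge0$,
\[
|\langle\pi x,y^*\rangle|=|\langle T(t)x,\pi_t^*y^*\rangle|\le\|T(t)x\|\,\|\pi_t^*y^*\|.
\]
Letting $t\to\infty$ gives $\|y^*\|\le\lim_{t\to\infty}\|\pi_t^*y^*\|$. The reverse inequality is clear.
\end{proof}

Next we describe the groups which can arise. The principle that long orbits of a flow produce spectrum everywhere is familiar for weighted composition operators; see \cite{AG84}, for example. We prove the form of it that we need.

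\begin{lemma} \label{flow}
Let $1<q<\infty$, $q\ne2$, and let $(W(t))_{t\in G}$ be a strongly continuous group of isometries on a non-zero separable $L^q$-space, with a spectral gap. Then the space can be identified isometrically with $L^q(K,\nu)$ so that
\begin{equation} \label{model}
W(t)y=c_t\cdot(y\circ\ph_t),
\end{equation}
where $\ph$ is a continuous action of $G$ on a compact metric space $K$, $\nu$ is a finite invariant Borel measure, and $|c_t|=1$. Moreover, there is a bounded invariant Borel function $\tau:K\to G\cap[1,\infty)$ such that $\ph_{\tau(\om)}\om=\om$ for all $\om\in K$.
\end{lemma}

\begin{proof}
We may start from a probability space. By (F3), $W$ induces a weak*-continuous group of automorphisms of $L^\infty$. Mollifying a countable weak*-dense set, we find a separable, invariant, weak*-dense, unital $C^*$-subalgebra on which this group is strongly continuous. Let $K$ be its spectrum. This gives \eqref{model}, with a quasi-invariant probability measure $\nu$ and with $c_t=W(t)1\ne0$ almost everywhere. We take $c_t(\om)$ to be jointly measurable.

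After multiplying $W$ by a character of $G$, we may assume that $I-W(1)$ is invertible if $G=\Z$, and that the generator is invertible if $G=\R$. Then the operators $\int_{[0,r)}W(t)\,dt$ are uniformly bounded. Choose $r_0\in\N$ so that the mean of $W$ over $[0,r_0)$ has norm at most $1/2$. Then
\begin{equation} \label{gap}
\|y\|\le2\sup_{0\le s\le r_0}\|W(s)y-y\|,\qquad y\in L^q(\nu).
\end{equation}
Let $n=9r_0$, and let $K'$ be the closed invariant set of all $\om$ such that $\ph_t\om=\om$ for some $t\in[1,9n]$. We claim that $\nu(K')=1$.

Suppose not. Then there is an open set $B$ with $\nu(B)>0$ such that
\begin{equation} \label{wander}
B\cap\ph_t(B)=\emptyset,\qquad 1\le|t|\le9n.
\end{equation}
For $\om\in B$, the map $t\mapsto\ph_t\om$ is injective on $(-1,1)$. So, for almost all $\om\in B$, it carries the measure $c_t(\om)1_B(\ph_t\om)\,dt$ on $(-1,1)$ to a non-zero measure on $K$. Testing against a countable dense subset of $C(K)$, we find $f\in C(K)$ such that, for $y=f1_B$, the function $\int_{(-1,1)}W(t)y\,dt$ does not vanish almost everywhere on $B$. Let
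\[
u=\int_{[-5n,5n]}W(t)y\,dt,\qquad B_r=\bigcup_{|t|\le r}\ph_t(B).
\]
By \eqref{wander}, $1_Bu\ne0$. If $|s|\le n$, then $W(s)u-u$ involves only the functions $W(t)y$ with $4n\le|t|\le6n$, and these vanish on $B_{3n}$. Thus
\begin{equation} \label{locinv}
W(s)u=u\quad\text{on }B_{3n},\qquad|s|\le n.
\end{equation}
For $r\in\{n,2n\}$ we have $B_{r+n}=\ph_n(B_r)\cup\ph_{-n}(B_r)$. Since $W(\pm n)$ are isometries, \eqref{locinv} gives $\|1_{B_{r+n}}u\|\le2\|1_{B_r}u\|$.

Now let $\delta(\om)=\inf\{|t|:\ph_t\om\in B\}$ and $\chi=\max(0,1-\delta/(2n))$. This Borel function is at least $1/2$ on $B_n$, it vanishes outside $B_{2n}$, and $|\chi\circ\ph_s-\chi|\le|s|/(2n)$. For $0\le s\le r_0$, \eqref{locinv} yields
\[
\|W(s)(\chi u)-\chi u\|=\|(\chi\circ\ph_s-\chi)u\|\le\frac{r_0}{2n}\|1_{B_{3n}}u\|\le\frac{4r_0}{n}\|\chi u\|=\frac49\|\chi u\|.
\]
As $\chi u\ne0$, this contradicts \eqref{gap}, and the claim is proved.

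Replace $K$ by $K'$, and let $\tau(\om)$ be the least $t\in[1,9n]$ with $\ph_t\om=\om$. This function is invariant and lower semicontinuous. The measure
\[
D\mapsto\int_K\int_{[0,\tau(\om))}1_D(\ph_t\om)\,dt\,d\nu(\om)
\]
is finite, invariant and equivalent to $\nu$. After a change of density we may use it in place of $\nu$. Then $|c_t|=1$, because $W(t)$ is an isometry.
\end{proof}

The restriction $p>2$ in Theorem~\ref{split} comes from the following lemma, which will be applied on the dual space.

\begin{lemma} \label{disj}
Let $1<q<2$, let $\nu$ be a finite measure, and let $R:L^q(\nu)\to L^q(\mu)$ be a contraction. Let $B$ and $B'$ be disjoint measurable sets. Assume that there are functions $a_n$, $b_n$ with $|a_n|=1_B$ and $|b_n|=1_{B'}$ such that
\[
\|Ra_n\|^q\to\nu(B),\quad\|Rb_n\|^q\to\nu(B'),\quad\|R(a_n\pm b_n)\|^q\to\nu(B)+\nu(B').
\]
Then $Ru\cdot Rv=0$ whenever $u$ vanishes outside $B$ and $v$ vanishes outside $B'$.
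\end{lemma}

\begin{proof}
By density and scaling, we may assume that $|u|\le1_B$ and $|v|\le1_{B'}$. Let $\ep>0$. By (F4),
\[
\int\big(|Ra_n|^2+\ep^2|Ru|^2\big)^{q/2}\,d\mu\le(1+\ep^2)^{q/2}\nu(B)\le(1+\ep^2)\nu(B),
\]
and so
\[
\lim_\U\int\Big(\big(|Ra_n|^2+\ep^2|Ru|^2\big)^{q/2}-|Ra_n|^q\Big)\,d\mu\le\ep^2\nu(B).
\]
The integrand is non-negative. On $D_n:=\{|Ra_n|\le\ep|Ru|\}$ it is at least $c\,\ep^q|Ru|^q$ with $c=2^{q/2}-1$, by concavity of $s\mapsto s^{q/2}$. Hence
\[
\lim_\U\int_{D_n}|Ru|^q\,d\mu\le c^{-1}\ep^{2-q}\nu(B).
\]
The corresponding estimate holds for $Rv$ on $D_n':=\{|Rb_n|\le\ep|Rv|\}$.

Let $w=|Ru|\wedge|Rv|$ and $w_n=|Ra_n|\wedge|Rb_n|$. Applying the first statement of (F3) in the ultrapower shows that $\lim_\U\|w_n\|=0$. Since $w\le\ep^{-1}w_n$ outside $D_n\cup D_n'$, we obtain
\[
\|w\|^q\le c^{-1}\ep^{2-q}\big(\nu(B)+\nu(B')\big).
\]
As $q<2$, letting $\ep\to0$ gives $w=0$.
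\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
Any countable subset of $X$ lies in a separable closed $T$-invariant sublattice, and restriction to it does not enlarge the peripheral spectrum. The set $X_1$ is closed, and each remaining assertion concerns at most two vectors at a time. So we may assume that $X$ is separable. We may also assume that $Y\ne\{0\}$.

Let $q\in(1,2)$ be conjugate to $p$, and put $R=\pi^*$ and $W(t)=V(-t)^*$. By Lemma~\ref{limit}, $Y^*$ is a separable $L^q$-space and
\begin{equation} \label{mono}
\|RW(t)y\|\uparrow\|y\|\quad\text{as }t\to\infty,\qquad y\in Y^*.
\end{equation}
Represent $W$ as in Lemma~\ref{flow}. We shall prove that $R$ is an isometry.

If $B$ and $B'$ are disjoint sets which are invariant up to null sets, then \eqref{mono} shows that $a_n=W(n)1_B$ and $b_n=W(n)1_{B'}$ satisfy the hypotheses of Lemma~\ref{disj}. So, for every finite partition $(B_j)$ of $K$ into invariant sets,
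\begin{equation} \label{add}
\|Ry\|^q=\sum_j\|R(1_{B_j}y)\|^q,\qquad y\in L^q(\nu).
\end{equation}
Approximating uniformly by simple functions, we deduce that $\|R(my)\|=\|Ry\|$ for every invariant function $m$ with $|m|=1$.

Fix $n\in\N$. Choose invariant Borel functions $\tau_k:K\to G\cap[n,\infty)$, each taking finitely many values, which converge uniformly to $n\tau$. If $G=\Z$, take $\tau_k=n\tau$. Define
\[
U_ky=\sum_tW(t)\big(1_{\{\tau_k=t\}}y\big).
\]
Each $U_k$ is an isometry commuting with $W$. By \eqref{add} and the monotonicity in \eqref{mono},
\begin{equation} \label{Uk}
\|RU_ky\|\ge\|RW(n)y\|.
\end{equation}
If $G=\R$, then the generator $Z$ of $W$ commutes with the indicators of invariant sets, and it follows that $\|U_ky-U_ly\|\le\|\tau_k-\tau_l\|_\infty\|Zy\|$ for $y$ in its domain. So, in both cases, $(U_k)$ converges strongly to an isometry $U$ commuting with $W$.

For $f\in C(K)$ we have $U_kf=f_k\,U_k1$, where $f_k(\om)=f(\ph_{\tau_k(\om)}\om)$ converges to $f(\om)$ uniformly. Hence $U$ is multiplication by $m:=U1$. This function is unimodular, and it is invariant because $U$ commutes with $W$. Now \eqref{Uk} gives
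\[
\|Ry\|=\|R(my)\|\ge\|RW(n)y\|.
\]
Letting $n\to\infty$ shows that $R$ is an isometry.

By (F2), $R$ has a contractive left inverse. Its adjoint is a contraction $\iota:Y\to X$ with $\pi\iota=I$. Since $X$ is strictly convex, $\iota y$ is the only vector $x$ such that $\pi x=y$ and $\|x\|\le\|y\|$. It follows that $T(t)\iota=\iota V(t)$ for $t\ge0$, and that
\[
X_1=\{x\in X:\|\pi x\|=\|x\|\}=\iota Y.
\]
Thus $T(t)X_1=X_1$, and $\iota\pi$ is a contractive projection onto $X_1$ whose kernel is $\ker\pi=X_0$.
\end{proof}

The next proof follows the pattern of \cite{Vu92} and \cite{BS}. To pass from strong convergence to norm convergence we use an ultrapower instead of a space of operators, so as to stay among $L^p$-spaces.

\begin{proof}[Proof of Theorem \ref{KT}]
Approximate eigenvectors show that $|\mathcal Lh|\le\|T(t)T[h]\|$ on $\sigma_u(T)$, so the condition is necessary. Conversely, assume that $\mathcal Lh$ vanishes on $\sigma_u(T)$. We may assume that $T$ has a spectral gap, since otherwise $h=0$.

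We first prove strong convergence. Here we may take $X$ to be separable and $Y\ne\{0\}$, and it suffices to show that $V[h]=0$, because $\pi T[h]=V[h]\pi$. For $p=2$ this follows from the spectral theorem. For $p\ne2$, Lemmas~\ref{limit} and~\ref{flow} represent $V$ in the form \eqref{model}, and the same formula defines a strongly continuous unitary group $V_2$ on $L^2(\nu)$. For $g\in L^1(G)$, the operators $\int_Gg(t)V(t)\,dt$ and $\int_Gg(t)V_2(t)\,dt$ agree on $L^\infty(\nu)$, so one is zero if and only if the other is. Thus $V$ and $V_2$ have the same Arveson spectrum, which means that $\sigma_u(V_2)=\sigma_u(V)$; see \cite[Chapter~8]{Dav80}. The spectral theorem gives $V_2[h]=0$, and hence $V[h]=0$.

Next we define a contraction semigroup $\widetilde T$ on an $L^p$-space $\widetilde X$. If $G=\Z$, let $\widetilde X=X_\U$, $P=I$ and $\widetilde T(t)=T(t)_\U$. If $G=\R$, let $Q_\lambda=((\lambda+A)^{-1})_\U$, let $\widetilde X$ be the closure of the range of $Q_1$, and let $P$ be a weak operator cluster point of $\lambda Q_\lambda$ as $\lambda\to\infty$. Since $\|\lambda Q_\lambda Q_1-Q_1\|\to0$, $P$ is a contractive projection onto $\widetilde X$, which is therefore an $L^p$-space. The map $t\mapsto T(t)(1+A)^{-1}$ is norm-continuous. So the restrictions $\widetilde T(t)$ of $T(t)_\U$ to $\widetilde X$ form a $C_0$-semigroup, and $\widetilde T[g]$ is the restriction of $T[g]_\U$ for all $g\in L^1(\R_+)$. In particular its resolvent is obtained by restricting $Q_\lambda$. Also $\|T[h](\lambda(\lambda+A)^{-1}-I)\|\to0$ as $\lambda\to\infty$.

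In both cases, then, $\sigma_u(\widetilde T)\subseteq\sigma_u(T)$ and $T[h]_\U=\widetilde T[h]P$. Let $c$ be the limit of the non-increasing function $\|T(t)T[h]\|$. Choose unit vectors $x_n$ with $\|T(n)T[h]x_n\|\to c$, and let $x=(x_n)\in X_\U$. Then $\|\widetilde T(t)\widetilde T[h]Px\|\ge c$ for all $t\ge0$. Strong convergence for $\widetilde T$ gives $c=0$.
\end{proof}

\begin{rems}
(a) The spectral gap cannot be omitted from Theorem~\ref{split}. A forward weighted shift on $\ell^p$, with weights in $(0,1)$ whose product is positive, has $X_1=\{0\}$ and is not stable.

\smallskip
\noindent(b) Theorem~\ref{split} is false for $p=2$, as there are completely non-unitary contractions of class $C_{11}$ whose spectrum is a proper arc; see \cite[Chapter~IX]{SFBK}.

\smallskip
\noindent(c) Let $X=\ell^p$ in Theorem~\ref{split}. Then $X_1$ contains no copy of $L^p(0,1)$, so the measure obtained by applying Lemma~\ref{flow} on $X_1$ is purely atomic. It is finite and invariant, so each atom has a finite orbit, and $X_1$ is spanned by eigenvectors. Hence, for $p>2$, a contraction semigroup on $\ell^p$ with a spectral gap is stable if and only if $\sigma_u(T)$ contains no eigenvalues.
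\end{rems}

\section{Examples} \label{exs}

Throughout this section $1<p<2$, and $q$ is the conjugate exponent. Theorem~\ref{main}(b) follows from the next result by taking $T=e^{-A}$ and using the spectral mapping theorem.

\begin{theorem} \label{example}
There is a bounded operator $A$ on $L^p(0,1)$ such that
\begin{enumerate}[\rm(a)]
\item $\|e^{-tA}x\|<\|x\|$ for all $t>0$ and $x\ne0$;
\item $\sigma(A)\cap i\R$ has Hausdorff dimension less than $1$;
\item the semigroup $(e^{-tA})_{t\ge0}$ is not stable.
\end{enumerate}
\end{theorem}

The semigroup sends a pulse through an infinite sequence of filters. Each filter divides it into much longer pulses, carried by a sparse set of frequencies, and loses very little of its $L^p$-norm. The following lemma makes this possible. It combines Beckner's sharp Hausdorff--Young inequality \cite{Bec75} with the interpolation argument of Stein and Tomas \cite{Tom75}, which was adapted to sparse sets by Mockenhaupt \cite{Moc00}. We write $\wh v(\theta)=\int_\R v(s)e^{-2\pi i\theta s}\,ds$.

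\begin{lemma} \label{filter}
There are constants $a\in(0,1)$ and $C$, depending only on $p$, with the following property. For each sufficiently large $N\in\N$ there are an even function $\phi\in C^\infty(\R)$ and a finite positive measure $\mu$, both supported in $[-\log N,\log N]$, such that
\begin{enumerate}[\rm(a)]
\item $\|\phi\|_p=1$, $\|\phi'\|_p\le C$ and $\|\phi''\|_p\le C$;
\item the support of $\mu$ has at most $N^{1-a}$ points;
\item $\|\wh v\|_{L^p(\mu)}\le\|v\|_p$ if $v\in L^p(\R)$ vanishes outside an interval of length $N/2$;
\item $\|\wh\phi\|_{L^p(\mu)}\ge1-N^{-a}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ be the positive multiple of $e^{-\pi s^2}$ with $\|g\|_p=1$. Beckner's theorem states that $\|\wh v\|_q\le\|\wh g\|_q\|v\|_p$ for all $v\in L^p(\R)$. Let $w$ be the Gaussian $\wh g^{\,q-2}/\|\wh g\|_q^q$. By H\"older's inequality,
\begin{equation} \label{beck}
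\int_\R|\wh v|^2w\,d\theta\le\|v\|_p^2,\qquad\text{while}\quad\int_\R\wh g^{\,2}w\,d\theta=1.
\end{equation}

Let $b=(1-2/q)/8$ and $a=b/2$. Select each residue class modulo $N$ independently with probability $N^{-b}$, and let $H\subseteq\Z$ be the union of the selected classes. Put
\[
\kappa=N^{b-1}\sum_{j\in H}\delta_{j/N},\qquad c_r=\int_{[0,1)}e^{2\pi ir\theta}\,d\kappa(\theta),\quad r\in\Z.
\]
The sequence $(c_r)$ has period $N$. By Hoeffding's inequality, the conditions
\[
|c_0-1|\le N^{-1/4},\qquad|c_r|\le N^{-1/4}\quad(0<r<N)
\]
fail with probability at most $4N\exp(-N^{1/2-2b})$. For large $N$ we may therefore fix $H$ so that they hold. For any fixed Gaussian $F$, Poisson summation now gives
\begin{equation} \label{poisson}
\int_\R F(\theta)e^{-2\pi i\theta s}\,d\kappa(\theta)=\sum_{r\in\Z}c_r\wh F(s+r)=\wh F(s)+O(N^{-1/4}),
\end{equation}
uniformly for $|s|\le N/2$.

For $u$ and $v$ supported in a given interval of length $N/2$, let
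\[
D(u,v)=\int_\R\wh u\,\overline{\wh v}\,w\,d\kappa-\int_\R\wh u\,\overline{\wh v}\,w\,d\theta.
\]
By \eqref{poisson}, this form has norm $O(N^{-1/4})$ on $L^1\times L^1$. It has norm $O(N^b)$ on $L^2\times L^2$, because $N^{-1}\sum_{j\in\Z}|\wh u(j/N)|^2=\|u\|_2^2$. By the Riesz--Thorin theorem, its norm on $L^p\times L^p$ is $O(N^{-(1-2/q)/4+2b/q})$, which is $O(N^{-b})$. Thus \eqref{beck} and \eqref{poisson} give
\[
\int_\R|\wh v|^2w\,d\kappa\le\big(1+O(N^{-b})\big)\|v\|_p^2,\qquad\int_\R\wh g^{\,2}w\,d\kappa=1+O(N^{-1/4}).
\]

Let $\mu_0$ be the restriction of $\wh g^{\,2-p}w\,d\kappa$ to $[-\log N,\log N]$. It has $O(N^{1-b}\log N)$ atoms, and its total mass is $O(1)$ by \eqref{poisson}. H\"older's inequality shows that
\[
\|\wh v\|_{L^p(\mu_0)}^p\le\Big(\int_\R|\wh v|^2w\,d\kappa\Big)^{p/2}\Big(\int_\R\wh g^{\,2}w\,d\kappa\Big)^{1-p/2}\le(1+C_1N^{-b})\|v\|_p^p
\]
for a constant $C_1$. So $\mu:=(1+C_1N^{-b})^{-1}\mu_0$ satisfies (b) and (c) for large $N$. Gaussian tails beyond a fixed multiple of $\log N$ are smaller than any negative power of $N$, so $\|\wh g\|_{L^p(\mu)}=1+O(N^{-b})$.

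Finally, fix an even smooth function $\chi$ supported in $[-1,1]$ and equal to $1$ near $0$. Let $\phi$ be $\chi(s/\log N)g(s)$, normalised in $L^p$. Then (a) holds, and $\|\wh\phi-\wh g\|_\infty\le\|\phi-g\|_1=O(N^{-1})$. This gives (d) for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
We begin by choosing scales. Let $N_0$ be a large integer and $\ell_0=N_0^2$. For $k\ge0$ put
\[
N_k=2^kN_0,\qquad\ell_{k+1}=N_k^{1-a/2}\ell_k,\qquad n_k=\lceil\ell_k\log N_k\rceil,\qquad m_k=n_{k+1}.
\]
If $N_0$ is large enough, then $\ell_k\ge N_k^2$ and $n_k\le m_k\le\ell_kN_k/4$ for all $k$. Let $\phi_k$ and $\mu_k$ be given by Lemma~\ref{filter} for $N=N_k$. Let $\gamma_k(t)=\ell_k^{-1/p}\phi_k(t/\ell_k)$; this function has norm $1$ in $L^p(\R)$ and is supported in $[-n_k,n_k]$. Let $\nu_k$ be $\ell_k^{1-p}$ times the image of $\mu_k$ under $\theta\mapsto\theta/\ell_k$, and let $\Lambda_k$ be its support. By scaling,
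\begin{equation} \label{restr}
\|\wh v\|_{L^p(\nu_k)}\le\|v\|_p\quad\text{if $v$ is supported in an interval of length $2m_k$},
\end{equation}
and
\begin{equation} \label{near}
1-N_k^{-a}\le\|\wh\gamma_k\|_{L^p(\nu_k)}\le1.
\end{equation}

Now we define the operator. Let $I_k=[m_k,3m_k]$, with Lebesgue measure, and let $g_k(s)=\gamma_{k+1}(s-2m_k)$, which is supported in $I_k$. Let $\Gamma_k=\Lambda_0\times\dots\times\Lambda_{k-1}$, with the product measure; $\Gamma_0$ is a single point of mass $1$. For $\om\in\Gamma_k$, let $\beta(\om)$ be the sum of its coordinates. Let $X$ be the $\ell^p$-sum of the spaces
\[
X_{k,j}=L^p(\Gamma_k\times I_k),\qquad k\ge0,\ 1\le j\le m_k,
\]
which we call \emph{layers} and order lexicographically. Define $S$ on $X$ by $(Sx)_{0,1}=0$, $(Sx)_{k,j}=x_{k,j-1}$ for $j\ge2$, and
\[
(Sx)_{k+1,1}(\om,\theta,s)=g_{k+1}(s)\int_{I_k}e^{-2\pi i\theta r}x_{k,m_k}(\om,r)\,dr
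\]
for $\om\in\Gamma_k$, $\theta\in\Lambda_k$ and $s\in I_{k+1}$. By \eqref{restr}, $S$ maps each layer contractively into the next one. On $\Gamma_k\times I_k$, let $\rho(\om,s)=m_k/s$, so that $1/3\le\rho\le1$. Regarding $\beta$ and $\rho$ as bounded multiplication operators on $X$, we set
\[
A=2\pi i\beta+\rho(I-S),\qquad\|x\|_*=\|\rho^{-1/p}x\|.
\]
The space $(X,\|\cdot\|_*)$ is isometric to $L^p(0,1)$. We verify (a), (b) and (c) for this norm.

\smallskip
(a) Let $x(t)=e^{-tA}x$. Write $x_1(t),x_2(t),\dots$ for its components in the successive layers, and put $x_0(t)=0$. By the inequalities of H\"older and Young,
\begin{equation} \label{energy}
\begin{aligned}
\frac{d}{dt}\|x_l\|_*^p&=p\Re\int|x_l|^{p-2}\,\overline{x_l}\,\big((Sx)_l-x_l\big)\\
&\le p\|x_l\|^{p-1}\|x_{l-1}\|-p\|x_l\|^p\le\|x_{l-1}\|^p-\|x_l\|^p.
\end{aligned}
\end{equation}
Summing over the first $l$ layers and integrating, we see that the semigroup is contractive and that
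\begin{equation} \label{flux}
\int_0^\infty\|x_l(t)\|^p\,dt\le\|x\|_*^p,\qquad l\ge1.
\end{equation}
If $l$ is the first layer in which $x$ is non-zero, then $x_{l-1}(t)=0$ for all $t$, and the last inequality in \eqref{energy} has a margin of $(p-1)\|x_l(t)\|^p$. Hence $\|x(t)\|_*<\|x\|_*$ for $t>0$.

\smallskip
(b) Let $E$ be the closure of $\bigcup_k\beta(\Gamma_k)$. For $\xi\in\R\setminus E$,
\[
A-2\pi i\xi=\rho\big(1+2\pi i\rho^{-1}(\beta-\xi)-S\big).
\]
The function $|1+2\pi i\rho^{-1}(\beta-\xi)|$ has infimum greater than $1$, and $\|S\|\le1$, so this operator is invertible. Thus $\sigma(A)\cap i\R\subseteq2\pi iE$.

For each $k$, all but finitely many points of $E$ lie within distance
\[
\sum_{j\ge k}\frac{\log N_j}{\ell_j}=O\Big(\frac{\log\ell_k}{\ell_k}\Big)
\]
of the set $\beta(\Gamma_k)$. That set has at most $\prod_{j<k}N_j^{1-a}\le\ell_k^\alpha$ elements, where $\alpha=(1-a)/(1-a/2)<1$. So $E$ has Hausdorff dimension at most $\alpha$.

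\smallskip
(c) Let $f\in X$ be equal to $\rho g_0$ in the first layer and zero in the others, and let
\[
x(t)=\int_{-\infty}^t\gamma_0(r)e^{-(t-r)A}f\,dr,\qquad t\in\R.
\]
Then $x(t)=0$ for $t\le-n_0$, and $x(\cdot)$ is an orbit of the semigroup for $t\ge n_0$. Define functions $u_k$ on $\Gamma_k\times\R$ by $u_0=\gamma_0$ and
\[
u_{k+1}(\om,\theta,t)=e^{2\pi i(\beta(\om)+\theta)t}\int_{I_k}e^{-2\pi i\theta s}x_{k,m_k}(t)(\om,s)\,ds.
\]
For fixed $k$, the functions $y_j(t)=e^{2\pi i\beta t}x_{k,j}(t)$ satisfy $y_j'=\rho(y_{j-1}-y_j)$ for $1\le j\le m_k$, where $y_0(t)(\om,s)=g_k(s)u_k(\om,t)$. Hence
\[
y_{m_k}(t)(\om,s)=g_k(s)\big(h_{k,s}*u_k(\om,\cdot)\big)(t),
\]
where $h_{k,s}$ is the $m_k$-fold convolution of the exponential density with mean $s/m_k$. This is a probability density with mean $s$ and variance $s^2/m_k\le9m_k$. It follows that $u_{k+1}(\om,\cdot,\cdot)=\Phi_k\big(u_k(\om,\cdot)\big)$, where
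\begin{equation} \label{Phi}
(\Phi_ku)(\theta,t)=e^{2\pi i\theta t}\int_\R e^{-2\pi i\theta s}g_k(s)(h_{k,s}*u)(t)\,ds.
\end{equation}
By \eqref{restr} and Fubini's theorem, $\Phi_k$ is a contraction from $L^p(\R)$ to $L^p(\Lambda_k\times\R)$.

Take $u=\gamma_k(\cdot-r)$ in \eqref{Phi}, where $r\in\R$. We make two replacements in the integral, estimating each error in $L^p(\Lambda_k\times\R)$ by \eqref{restr}. First replace $(h_{k,s}*u)(t)$ by $\gamma_k(t-r-s)$. By Taylor's formula, the error is at most
\[
\sup_{s\in I_k}\|h_{k,s}*\gamma_k-\gamma_k(\cdot-s)\|_p\le\tfrac92m_k\|\gamma_k''\|_p\le\tfrac92Cm_k\ell_k^{-2}\le2CN_k^{-1}.
\]
Then replace $g_k(s)$ by $g_k(t-r)$. For each $t$, the difference of the integrands is supported in an interval of length $2n_k$, so the error is at most
\[
\sup_{|s|\le n_k}\|g_k(\cdot-s)-g_k\|_p\le Cn_k\ell_{k+1}^{-1}\le2CN_k^{-1/2}\log N_k.
\]
Let $\ep_k$ be the sum of these two bounds. Evaluating the resulting integral, and using that $\gamma_k$ is even, we obtain
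\[
\big\|\Phi_k\big(\gamma_k(\cdot-r)\big)(\theta,t)-e^{2\pi i\theta r}\,\wh\gamma_k(\theta)\,\gamma_{k+1}(t-r-2m_k)\big\|_{L^p(\Lambda_k\times\R)}\le\ep_k.
\]

Let $r_k=2\sum_{j<k}m_j$, $b_0=1$ and $b_{k+1}(\om,\theta)=b_k(\om)e^{2\pi i\theta r_k}\wh\gamma_k(\theta)$. By \eqref{near} and induction,
\[
1-\sum_{j<k}N_j^{-a}\le\|b_k\|_{L^p(\Gamma_k)}\le1,\qquad\|u_k-b_k\otimes\gamma_k(\cdot-r_k)\|_p\le\sum_{j<k}\ep_j.
\]
We take $N_0$ so large that $\sum_{j\ge0}(N_j^{-a}+\ep_j)\le1/2$. Then \eqref{restr} gives
\[
\int_\R\|x_{k,m_k}(t)\|^p\,dt\ge\|u_{k+1}\|_p^p\ge2^{-p},\qquad k\ge0.
\]
Fix $t_0\ge n_0$. The integrals $\int_{-\infty}^{t_0}\|x_{k,m_k}(t)\|^p\,dt$ tend to $0$ as $k\to\infty$, because their sum is at most $\int_{-n_0}^{t_0}\|x(t)\|^p\,dt$. By \eqref{flux}, the integrals over $[t_0,\infty)$ are at most $\|x(t_0)\|_*^p$. Hence $\|x(t_0)\|_*\ge1/2$ for all $t_0\ge n_0$, and the semigroup is not stable.
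\end{proof}

We have not tried to minimise the dimension in Theorem~\ref{example}, and for $1<p<2$ we do not know exactly which closed null sets force splitting.

\end{document}
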